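\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,tikz-cd,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\SH}{\mathcal{SH}^{S^1}}
\newcommand{\Mbar}{\overline{\mathcal M}}
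\newcommand{\KMW}{\mathrm{K}^{\mathrm{MW}}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rt}{root}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[Stable $\A^1$-homotopy types of wonderful models]
{Stable $\A^1$-homotopy types of wonderful models of subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the stable $\A^1$-homotopy type of the De Concini--Procesi
model $\PP(\G)$ of a building set over an arbitrary field. Its
$S^1$-suspension spectrum is a finite homotopy limit, indexed by nested
sets, of suspension spectra of smooth projective toric varieties. A
stable range argument shows that, up to homotopy, this diagram is
defined over $\Z$ and depends only on the dimensions of the sums of
members of $\G$. This lifts the nested-set formula of Liu and Peng from
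cellular $\A^1$-chains to spectra and extends it to characteristic $2$.
For the braid arrangement, we split the suspension spectrum of
$\Mbar_{0,N}$ over $\Z$ into smash products of Thom spaces over bounded
flag varieties, with explicit multiplicities. Maximal models of
hyperplane arrangements split into pieces of the same kind.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

De Concini and Procesi attached to a building set $\G$ of linear
subspaces a smooth projective variety $\PP(\G)$, stratified by the
nested sets of $\G$ \cite{CP}. The moduli spaces $\Mbar_{0,N}$ and the
permutohedral varieties arise in this way. Nested sets index a basis of
the cohomology of the complex points \cite{Yuz}, and Rains described the
homology of the real points through nested sets with even-dimensional
nodes \cite{Rains}. Over a perfect field of characteristic different
from $2$, Liu and Peng refined both descriptions by expressing the
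cellular $\A^1$-chain complex of $\PP(\G)$, in the sense of \cite{MS},
as the $\eta$-twist of a nested-set complex \cite{LP}.

That complex records the attaching maps between cells of adjacent
dimensions. Our aim is to describe all stable attaching maps, that is,
the suspension spectrum $M(\PP(\G))=\Sigma^\infty_{S^1}\PP(\G)_+$
itself. We work over any field, and we invert neither $\eta$, nor a
prime, nor $\mathbb G_m$.

The method is modeled on the work of Ziegler and \v Zivaljevi\'c on
unions of subspaces \cite{ZZ,WZZ}. There a space is written as a
homotopy colimit, and the diagram is then replaced by a combinatorial
one. For wonderful models the formula is a limit, and it holds after
stabilization.

The first step is a descent theorem. A nested set $F$ is itself a
building set, and $\PP(F)$ is a toric tower of projective bundles.
Theorem~\ref{descent} shows that the projections give an equivalence
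\[
  M(\PP(\G))\xrightarrow{\ \simeq\ }\lim_{F\text{ nested}}M(\PP(F)).
\]

The terms of this diagram are combinatorial, but its arrows depend on
the linear maps of the arrangement, and two arrangements with the same
combinatorics need not lie in a connected family. The second step
removes this dependence. We allow the linear maps to compose only up to
coherent polynomial homotopy. Each homotopy is a surjective matrix on a
cube whose dimension is smaller than the rank of the kernel. Bass'
stable range theorem then shows that such data exist over $\Z$ and are
unique up to $\A^1$-homotopy over every field.

Together these steps give the main result, Theorem~\ref{main}. To the
combinatorial type $\tau$ of $\G$ and to each element $A$ of the lattice
$\cC_\G$ of sums we attach a spectrum $\cW_A(\tau)$ over $\Z$. Over every
field $k$,
\[
  M(\PP(\G))\simeq\bigoplus_{A\in\cC_\G}\cW_A(\tau)_k .
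\]
The spectrum $\cW_A(\tau)$ is filtered by the nested sets $F$ with root
$A$, and the layer of $F$ is
\[
  \bigwedge_{G\in F}\widetilde M\bigl(\PP^{r_F(G)-1}\bigr),
\]
where $r_F(G)$ is the codimension in $G$ of the sum of its children. In
particular the stable $\A^1$-homotopy type of $\PP(\G)$ is
combinatorial, as are the stable homotopy types of its real and complex
points. Passing to cellular chains recovers the formula of Liu and Peng,
now over all perfect fields (Corollary~\ref{cellular}).

For two families we evaluate the limit in closed form. Let $Q_m$ be the
suspension spectrum of the Thom space of the tautological line bundle on
the bounded flag variety of dimension $m-2$. Thus $Q_2$ and $Q_3$ are
the reduced spectra of $\PP^1$ and $\PP^2$. Theorem~\ref{moduli} writes
$M(\Mbar_{0,N})$, over $\Z$, as a sum of smash products of the $Q_m$.
For instance,
\[
  M(\Mbar_{0,6})\simeq\mathbf 1\oplus Q_2^{\oplus10}\oplus
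  Q_3^{\oplus5}\oplus Q_4\oplus(Q_2\wedge Q_2)^{\oplus9}.
\]
Theorem~\ref{maximal} does the same for the maximal model of a
hyperplane arrangement over a field, with multiplicities given by the
flag $h$-vector. Example~\ref{skew} shows that combinatorial invariance
fails before stabilization, and also for Thom spectra of line bundles.

Several oriented invariants of wonderful models were already known to be
combinatorial. These include Chow motives \cite{Li} and, for hyperplane
arrangements, Chow rings \cite{FY}, $K$-rings \cite{LLPP} and algebraic
cobordism rings \cite{GP}. Our results are additive, and apply to every
stable motivic cohomology theory, oriented or not. The splitting of
$\Mbar_{0,N}$ lifts the untwisted decomposition conjectured by Hennig
\cite{Hennig} and proved in \cite{LP}. On Chow groups, our two
splittings give the known $\gamma$-positive expansions of the Poincar\'e
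polynomials \cite{Stump,ACM,CFL}.

Section~2 sets up incidence models. Sections~3 and~4 prove descent and
the decomposition by roots. Section~5 constructs the combinatorial
diagram, and Section~6 computes its layers. The main theorem and its
cellular form are in Section~7, and the examples are in Section~8.

\subsection*{Notations}

The letter $k$ denotes any field, and $R$ a principal ideal domain,
possibly a field. Projective spaces parametrize lines. We write $\SH(R)$
for the stable $\infty$-category of motivic $S^1$-spectra, with unit
$\mathbf 1$, and $E_k$ for the base change of $E\in\SH(\Z)$. Put
\[
  M(X)=\Sigma^\infty_{S^1}X_+,\qquad
  \widetilde M(X)=\fib(M(X)\to\mathbf 1),\qquad
  T^i=\Sigma^\infty_{S^1}\bigl(\A^i/(\A^i\setminus0)\bigr).
\]
On smooth schemes, $M$ satisfies Zariski Mayer--Vietoris, inverts vector
bundle projections, and takes products to smash products. It takes a
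blow-up square with smooth center to a cartesian square
\cite[\S3, Proposition~2.29 and Remark~2.30]{MV}. The spectrum
$\widetilde M(\PP^r)$ is an iterated extension of $T^1,\dots,T^r$.

\subsection*{Conventions on limits}

All limits are homotopy limits. A simplicial complex is identified with
its poset of faces, including the empty face. Given a contravariant
functor $\Psi$ from a finite simplicial complex to $\SH(R)$, put
$L(K)=\lim_{F\in K}\Psi(F)$ for each subcomplex $K$. We use three formal
facts.
\begin{enumerate}
\item[(L1)] The limit of a contravariant functor is unchanged by
  precomposition with a map of posets that has a left adjoint.
\item[(L2)] One has
  $L(K_1\cup K_2)\simeq L(K_1)\times_{L(K_1\cap K_2)}L(K_2)$. Hence, for
  $K'\subseteq K$, the fiber of $L(K)\to L(K')$ depends only on
  $I=K\setminus K'$. We denote it by $L[I]$.
\item[(L3)] If $I=\{F':F\subseteq F'\subseteq\bar F\}$, then $L[I]$ is
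  the total fiber of the cube $J\mapsto\Psi(\bar F\setminus J)$,
  $J\subseteq F$.
\end{enumerate}

\section{Subspace arrangements and incidence models}

Let $V$ be a free $R$-module of finite rank and $\G$ a finite set of
nonzero submodules of $V^*$. Let $\cC_\G$ be the set of sums of members
of $\G$, including $0$. For $A\in\cC_\G$ and $\cS\subseteq\G$, put
\[
  V_A=V/A^\perp,\qquad \cS|_A=\{G\in\cS:G\subseteq A\},\qquad
  \rt(\cS)=\sum_{G\in\cS}G.
\]
The maximal members of $\G|_A$ are the \emph{components} of $A$. We call
$\G$ a \emph{building set} if every $A\in\cC_\G$ is a direct summand of
$V^*$ and is the direct sum of its components. Over a field this is the
notion used in \cite{CP,Rains,LP}. A subset $F\subseteq\G$ is
\emph{nested} if each antichain in $F$ is the set of components of its
sum. Nested sets are building sets, and they form a simplicial complex
$\cN(\G)$.

We need only the following part of this structure.

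\begin{definition}
A \emph{forest type} $\tau=(\G,d,\cN)$ consists of a finite poset $\G$,
positive integers $d_G$ for $G\in\G$, and a simplicial complex $\cN$ on
$\G$, with the following properties for all $G\in F\in\cN$. The elements
of $F$ above $G$ form a chain, and
\[
  r_F(G):=d_G-\sum_{H\in\ch_F(G)}d_H\geq1.
\]
Here $\ch_F(G)$, the set of \emph{children} of $G$, consists of the
maximal elements of $F_{<G}=\{H\in F:H<G\}$.
\end{definition}

The \emph{type} of a building set is $(\G,\rk,\cN(\G))$. It is
determined by the ranks of the sums of members of $\G$.

\begin{definition}
A \emph{weak realization} of $\tau$ over a ring $\Lambda$ consists of
free modules $V_G$ of rank $d_G$ and linear maps $V_G\to V_H$ for $H<G$,
compatible with composition, such that
\[
  \psi_G:V_G\longrightarrow\bigoplus_{H\in\ch_F(G)}V_H
\]
is surjective for all $G\in F\in\cN$. For $\cS\subseteq\G$, the
\emph{incidence model} $\PP(\cS)\subseteq\prod_{G\in\cS}\PP(V_G)$ is the
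closed subscheme of tuples $(\ell_G)$ such that $\ell_G$ maps into
$\ell_H$ whenever $H<G$.
\end{definition}

A building set gives a weak realization of its type. A weak realization
of a single face $F$ is just a list of surjections $(\psi_G)_{G\in F}$.
By composing and projecting, it restricts to a weak realization of every
subset of $F$.

\begin{lemma}\label{tower}
For a face $F$, the scheme $\PP(F)$ is a tower of projective bundles
over $\Lambda$ of relative dimension $\sum(d_G-1)$, the sum being over
the maximal elements of $F$. If $\Lambda$ is a polynomial ring over a
principal ideal domain, then $\PP(F)$ is the base change of a toric
$\Z$-scheme $\PP_F$ depending only on $(F,d)$.
\end{lemma}

\begin{proof}
Choose the lines in increasing order. The line $\ell_G$ is an arbitrary
line in the bundle
\begin{equation}\label{bundle}
  \cE_G=\psi_G^{-1}\Bigl(\bigoplus_{H\in\ch_F(G)}\ell_H\Bigr),
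  \qquad \rk\cE_G=r_F(G)+|\ch_F(G)|.
\end{equation}
This proves the first assertion. In the second, the kernels of the
$\psi_G$ are free by the Quillen--Suslin theorem \cite{Quillen}. In
suitable bases every $\psi_G$ is therefore a coordinate projection, and
$\cE_G=\mathcal O^{r_F(G)}\oplus\bigoplus\ell_H$.
\end{proof}

\begin{example}\label{flag}
Let $B_m$ be the model of a chain with ranks $1,2,\dots,m$, so that
$B_0$ and $B_1$ are points. For $m\geq2$, the scheme $B_m$ is the bundle
$\PP(\ell_{m-1}\oplus\mathcal O)$ over $B_{m-1}$. These are the bounded
flag varieties of \cite{BR}. Put
\[
  Q_m=\fib\bigl(M(B_m)\to M(B_{m-1})\bigr).
\]
Then $Q_1=0$. Collapsing the section $\PP(\ell_{m-1})$ gives, for
$m\geq2$,
\[
  Q_m\simeq\Sigma^\infty_{S^1}\operatorname{Th}(\ell_{m-1}),\qquad
  M(B_m)\simeq\mathbf 1\oplus Q_2\oplus\dots\oplus Q_m.
\]
\end{example}

\section{Nested sets and descent}

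Fix a building set $\G$ over $R$. Given $A\in\cC_\G$, a morphism
$u:U\to V_A$ and $\cS\subseteq\G|_A$, let
$U(\cS)\subseteq U\times\PP(\cS)$ be the closed subscheme on which the
image $u_G$ of $u$ in $V_G$ lies in $\ell_G$ for all $G\in\cS$. It
suffices to impose this for the maximal members of $\cS$. Hence
$V_A(\cS)\to\PP(\cS)$ is a vector bundle whenever $\cS$ is a building
set. The next lemma is a form of the local charts of \cite{CP}.

\begin{lemma}\label{local}
Let $u:U\to V_A$ be smooth.
\begin{enumerate}
\item Suppose that $A=A_1\oplus A_2$ comes from a partition of the
  components of $A$. Then $U(\cS)=U(\cS|_{A_1})(\cS|_{A_2})$, and the
  map $U(\cS|_{A_1})\to V_{A_1}(\cS|_{A_1})\times V_{A_2}$ is smooth.
\item Suppose that $A\in\G$. Then $U(\{A\})$ is covered by open sets
  $O$, each with an element $B\subsetneq A$ of $\cC_\G$ and a smooth map
  $O\to V_B$, such that $U(\cS)|_O\cong O(\cS|_B)$ naturally in the
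  subsets $\cS\subseteq\G|_A$ containing $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), no incidence condition involves both parts, and the displayed
map is a base change of $u$.

In (2), the scheme $U(\{A\})$ is smooth over the total space of
$\ell_A$, hence over $\PP(V_A)$, and
$U(\cS)=U(\{A\})\times_{\PP(V_A)}\PP(\cS)$. It is thus enough to
describe $\PP(\cS)$ near a point $x\in\PP(V_A)$. Let $B\subsetneq A$ be
the sum of the members of $\G|_A$ that vanish at $x$. Extend a basis of
$B$ to a basis of $A$. One of the added linear forms, say $y$, is
nonzero at $x$. On the chart $y\neq0$, let $w$ be the generator of
$\ell_A$ with $y(w)=1$. Its image in $V_B$ is a coordinate projection of
the chart, hence a smooth map.

Shrink to the neighborhood of $x$ on which $w_H$ is nowhere zero for
all $H\in\G|_A$ not contained in $B$. For these $H$ the line $\ell_H$
must be generated by $w_H$, and the incidence conditions involving it
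follow from those involving $\ell_A$. The remaining conditions define
$O(\cS|_B)$.
\end{proof}

\begin{proposition}\label{smooth}
If $u:U\to V_A$ is smooth, then $U(\G|_A)$ is smooth over $R$, and each
$u_G$ has nowhere dense zero locus on it. Consequently $\PP(\G)$ is
smooth and projective, and over a field it is the De Concini--Procesi
model.
\end{proposition}

\begin{proof}
Use induction on $\rk A$, the case $A=0$ being trivial. If $A$ has
several components, apply Lemma~\ref{local}(1) in both orders. If
$A\in\G$, apply Lemma~\ref{local}(2). In this case the zero locus of
$u_A$ is a smooth pullback of the zero section of $\ell_A$ over
$\PP(\G|_A)$, and $u_G=y(u)w_G$ on the charts above.

Now take $A=\rt(\G)$ and $U=V_A$. The vector bundle $V_A(\G)$ over
$\PP(\G)$ is smooth and contains the arrangement complement as a dense
open set. Thus $\PP(\G)$ is smooth and is the closure of the image of
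that complement in $\prod_G\PP(V_G)$.
\end{proof}

\begin{theorem}\label{descent}
For every building set $\G$ over $R$, the projections induce an
equivalence
\[
  M(\PP(\G))\xrightarrow{\ \simeq\ }\lim_{F\in\cN(\G)}M(\PP(F))
  \qquad\text{in }\SH(R).
\]
\end{theorem}

\begin{proof}
We prove by induction on $\rk A$ that, for every smooth $u:U\to V_A$,
\begin{equation}\label{relative}
  M(U(\G|_A))\longrightarrow\lim_{F\in\cN(\G|_A)}M(U(F))
\end{equation}
is an equivalence. All these schemes are smooth by
Proposition~\ref{smooth}. The theorem is the case $A=\rt(\G)$, $U=V_A$,
by homotopy invariance. The case $A=0$ is trivial.

Suppose that $A=A_1\oplus A_2$ as in Lemma~\ref{local}(1), with both
summands nonzero. The poset $\cN(\G|_A)$ is the product of the posets
$\cN(\G|_{A_i})$. The maps $U(\G|_{A_1})\to V_{A_2}$ and
$U(F_2)\to V_{A_1}$ are smooth for $F_2\in\cN(\G|_{A_2})$. Two
applications of the induction hypothesis give
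\[
  M(U(\G|_A))\simeq\lim_{F_2}M\bigl(U(\G|_{A_1}\cup F_2)\bigr)
  \simeq\lim_{F_2}\lim_{F_1}M(U(F_1\cup F_2)).
\]

Suppose that $A\in\G$. The inclusion of the nested sets containing $A$
has the left adjoint $F\mapsto F\cup\{A\}$, so by (L1) we may restrict
the limit to them. All schemes in \eqref{relative} then lie over
$U(\{A\})$. Since the limit is finite, both sides satisfy
Mayer--Vietoris for open subsets of $U(\{A\})$. We may therefore work
over an open subset $O'$ of one of the charts of Lemma~\ref{local}(2).
There the map becomes
\[
  M(O'(\G|_B))\longrightarrow\lim_{F\ni A}M(O'(F|_B)).
\]
The map $F\mapsto F|_B$ to $\cN(\G|_B)$ has the left adjoint
$F'\mapsto F'\cup\{A\}$. By (L1) we obtain \eqref{relative} for
$O'\to V_B$, which is an equivalence by induction.
\end{proof}

\section{Decomposition}

Take $\Psi(F)=M(\PP(F))$ on $\cN(\G)$, and put
\[
  L_A=L[\{F:\rt(F)=A\}],\qquad A\in\cC_\G .
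\]
The following splitting uses the sections that Rains used to grade
homology \cite[Corollary~2.8]{Rains}.

\begin{proposition}\label{roots}
There is an equivalence $M(\PP(\G))\simeq\bigoplus_{A\in\cC_\G}L_A$.
\end{proposition}

\begin{proof}
Put $M_A=M(\PP(\G|_A))$. Theorem~\ref{descent} gives a fiber sequence
\begin{equation}\label{rootseq}
  L_A\xrightarrow{\iota_A}M_A\longrightarrow
  L\Bigl(\bigcup_{B\subsetneq A}\cN(\G|_B)\Bigr).
\end{equation}
Suppose that $\iota_B$ has a retraction for every $B$ in an order ideal
$J\subseteq\cC_\G$. These retractions define a map
$L(\bigcup_{B\in J}\cN(\G|_B))\to\bigoplus_{B\in J}L_B$. It is an
equivalence, as one sees by removing the maximal elements of $J$ one at
a time. It therefore suffices to split \eqref{rootseq}, and by induction
we may identify its last term with $\bigoplus_{B\subsetneq A}L_B$.

For $B\subsetneq A$, choose an ordered basis of $\ker(V_A\to V_B)$. For
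$H\in\G|_A$ not contained in $B$, take the first basis vector with
nonzero image in $V_H$, and let $\ell_H$ be the rank one direct summand
containing that image. Adjoining these constant lines defines a section
$s_B:\PP(\G|_B)\to\PP(\G|_A)$ of the projection. Its composite with the
projection to $\PP(\G|_C)$ factors through $\PP(\G|_{B\wedge C})$, where
$B\wedge C$ is the meet in $\cC_\G$. If $B\nsubseteq C$, this composite
is null on $L_B$. Thus
\[
  \bigoplus_{B\subsetneq A}L_B\xrightarrow{(s_B\iota_B)}M_A
  \longrightarrow\bigoplus_{C\subsetneq A}L_C
\]
is triangular with identities on the diagonal. It is an equivalence, so
\eqref{rootseq} splits.
\end{proof}

\section{Cubical realizations of forest types}

Fix a forest type $\tau=(\G,d,\cN)$. We introduce weak realizations up
to coherent homotopy, in the manner of the Boardman--Vogt construction
\cite{BV}.

A \emph{cube} is a pair $c=(F\subseteq F')$ of faces of $\cN$. Its
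dimension is $|F'\setminus F|$, and its coordinate ring is
$R[c]=R[t_K:K\in F'\setminus F]$. Its facet $t_K=0$ is the cube
$(F\subseteq F'\setminus\{K\})$, and its facet $t_K=1$ is
$(F\cup\{K\}\subseteq F')$.

For $G\in F$, let $I_G$ be the set of $K\in F'\setminus F$ such that $G$
is the least element of $F$ above $K$. Put
\[
  F_G=\{G\}\cup\ch_F(G),\qquad c_G=(F_G\subseteq F_G\cup I_G).
\]
Then $(c_G)_G=c_G$. We call cubes of this form \emph{elementary}.
Telescoping the definition of $r$ gives the inequality on which the
construction rests:
\begin{equation}\label{range}
  r_F(G)=r_{F'}(G)+\sum_{K\in I_G}r_{F'}(K)\geq\dim c_G+1 .
\end{equation}

\begin{definition}
A \emph{cubical realization} of $\tau$ over $R$ assigns to each cube
$c=(F\subseteq F')$ a weak realization $\psi^c=(\psi^c_G)_{G\in F}$ of
$F$ on the modules $R[c]^{d_G}$, subject to two conditions.
\begin{enumerate}
\item[(C1)] On each facet $c'$ of $c$, the realization $\psi^c$
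  specializes to the restriction of $\psi^{c'}$ to $F$.
\item[(C2)] For each $G\in F$ one has $\psi^c_G=\psi^{c_G}_G$.
\end{enumerate}
\end{definition}

After a choice of bases, a weak realization of $\tau$ gives a cubical
realization with constant matrices.

\begin{lemma}\label{lift}
Let $\Lambda\to\bar\Lambda$ be a surjection of commutative rings, with
$\bar\Lambda$ noetherian of Krull dimension $e$. If $a-b\geq e+1$, every
surjection $\bar\Lambda^a\to\bar\Lambda^b$ lifts to a surjection
$\Lambda^a\to\Lambda^b$.
\end{lemma}

\begin{proof}
By Bass' theorem \cite{Bass}, elementary matrices over $\bar\Lambda$ act
transitively on unimodular rows of any length at least $e+2$. Apply this
successively to rows of lengths $a,a-1,\dots,a-b+1$, and then clear the
entries below the diagonal. The given matrix takes the form $(I_b\ 0)g$
with $g$ a product of elementary matrices, and each of these lifts to
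$\Lambda$.
\end{proof}

\begin{proposition}\label{flexible}
Every forest type has a cubical realization over $\Z$. Over a field $k$,
any two cubical realizations are the fibers at $s=0$ and $s=1$ of a
cubical realization over $k[s]$.
\end{proposition}

\begin{proof}
In both cases we construct $\psi^c$ by induction on $m=\dim c$.

First let $c=c_G$ be elementary. Only $\psi_G^c$ has to be chosen, since
the children of $G$ are minimal in $F_G$. Condition (C1) prescribes it
on each facet. In the second case it is also prescribed at $s=0,1$. The
prescriptions agree on intersections, so linear interpolation in one
variable after another gives a polynomial matrix with these boundary
values. This matrix is surjective over the boundary ring
\[
  \Z[t_1,\dots,t_m]\Big/\Bigl(\prod t_i(1-t_i)\Bigr)
  \quad\text{or}\quad
  k[s,t_1,\dots,t_m]\Big/\Bigl(s(1-s)\prod t_i(1-t_i)\Bigr),
\]
since surjectivity can be tested at points. Each of these rings has
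dimension $m$, except that the first is zero for $m=0$, when any
surjection will do. By \eqref{range} and Lemma~\ref{lift}, the boundary
values extend to a surjective matrix $\psi_G^c$.

For an arbitrary cube $c$ of dimension $m$, define $\psi^c$ by (C2). We
check (C1) for the matrix indexed by $G$, on a facet $c'$ given by
$t_K=0$ or $t_K=1$. If $K\notin I_G$, then $c'_G=c_G$ and there is
nothing to prove. If $K\in I_G$ and $t_K=0$, then $c'_G$ is the
corresponding facet of $c_G$. If $K\in I_G$ and $t_K=1$, the required
matrix is obtained by composing $\psi^{c'}_G$ and $\psi^{c'}_K$. The
elementary cubes $c'_G$ and $c'_K$ are the same for $c'$ as for the
facet $t_K=1$ of $c_G$. In the last two cases, (C1) for $c$ therefore
follows from (C1) for $c_G$.
\end{proof}

We now turn a cubical realization $\psi$ into a diagram of spaces. For
$F\in\cN$, let $\mathcal Q_F$ be the set of cubes $(F_1\subseteq F_2)$
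with $F\subseteq F_1$, ordered by the face relation. For
$c\in\mathcal Q_F$, let $\PP(F,c)$ be the incidence model of the
restriction of $\psi^c$ to $F$, regarded as a smooth $R$-scheme. By (C1)
it is covariant in $c$. Define the simplicial presheaf
\[
  \cX_\psi(F)=\hocolim_{c\in\mathcal Q_F}\PP(F,c).
\]
If $F_0\subseteq F$, then $\mathcal Q_F\subseteq\mathcal Q_{F_0}$, and
the projections $\PP(F,c)\to\PP(F_0,c)$ make $\cX_\psi$ a contravariant
functor on $\cN$. The construction commutes with base change.

\begin{proposition}\label{diagram}
Each map $\PP(F,c)\to\cX_\psi(F)$ is an $\A^1$-equivalence, so
$\cX_\psi(F)\simeq\PP_F$. Over a field, the diagram $\cX_\psi$ is
independent of $\psi$ up to a zigzag of natural $\A^1$-equivalences. It
is also equivalent to the diagram $F\mapsto\PP(F)$ of any weak
realization of $\tau$ over that field.
\end{proposition}

\begin{proof}
By Lemma~\ref{tower}, $\PP(F,c)\cong\PP_F\times\operatorname{Spec}R[c]$.
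Hence all transition maps in the homotopy colimit are
$\A^1$-equivalences. The poset $\mathcal Q_F$ is contractible, by the
natural inequalities
\[
  (F_1\subseteq F_2)\leq(F\subseteq F_2)\geq(F\subseteq F).
\]
This proves the first assertion.

Over a field, join two cubical realizations by one over $k[s]$, using
Proposition~\ref{flexible}, and regard its diagram as a diagram of
spaces over $k$. The inclusions of the fibers at $s=0,1$ are natural in
$F$ and $c$, and are $\A^1$-equivalences by Lemma~\ref{tower}. Finally,
for a constant cubical realization, the projections $\PP(F,c)\to\PP(F)$
give a natural equivalence $\cX_\psi(F)\to\PP(F)$.
\end{proof}

\section{Blow-ups and nested-set layers}

Fix a weak realization of a face $\bar F$ over $R$ and an element
$G\in\bar F$. For $F\subseteq\bar F\setminus\{G\}$, let $F/G$ be the
forest $F\setminus F_{<G}$, with $V_H$ replaced by $\ker(V_H\to V_G)$
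for $H>G$. This is a weak realization, and
$r_{F/G}(H)=r_{F\cup\{G\}}(H)$. We need the blow-up description of
\cite[Proposition~2.10]{Rains} in a form that is natural in $F$.

\begin{lemma}\label{blowup}
The functor $M$ takes the square
\[
\begin{tikzcd}
  \PP(F_{<G}\cup\{G\})\times\PP(F/G)\arrow[r]\arrow[d]&
  \PP(F\cup\{G\})\arrow[d]\\
  \PP(F_{<G})\times\PP(F/G)\arrow[r]&\PP(F)
\end{tikzcd}
\]
to a cartesian square. The square is natural in
$F\subseteq\bar F\setminus\{G\}$.
\end{lemma}

\begin{proof}
The horizontal maps are induced by the inclusions of the kernels, so
naturality is clear. If no element of $F$ lies above $G$, they are
isomorphisms. Otherwise let $H$ be the least such element. On $\PP(F)$
the map $V_H\to V_G$ induces $\ell_H\to\cE_G$, with $\cE_G$ as in
\eqref{bundle} for $F\cup\{G\}$. Its zero scheme is the lower left
corner. By Lemma~\ref{tower}, this is smooth of codimension $\rk\cE_G$.
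The blow-up along it is therefore the scheme of lines in $\cE_G$
containing the image of $\ell_H$, which is $\PP(F\cup\{G\})$. The
exceptional divisor is the upper left corner.
\end{proof}

\begin{corollary}\label{layer}
For the diagram $\Psi=M(\PP(-))$ one has
\[
  L[\{F\}]\simeq\bigwedge_{G\in F}\widetilde M\bigl(\PP^{r_F(G)-1}\bigr).
\]
\end{corollary}

\begin{proof}
By (L3), the left side is the total fiber of $\Psi$ on the subsets of
$F$. Take fibers first in the direction of a minimal element $G$. By
Lemma~\ref{blowup}, the result is the smash product of
$\widetilde M(\PP(V_G))$ with the cube for $(F\setminus\{G\})/G$.
Conclude by induction on $|F|$.
\end{proof}

\section{Stable \texorpdfstring{$\A^1$}{A1}-homotopy type of
\texorpdfstring{$\PP(\G)$}{P(G)}}

For each forest type $\tau$, choose a cubical realization $\psi$ over
$\Z$, take $\Psi=M(\cX_\psi(-))$, and put
\[
  \cW(\tau)=L(\cN)\in\SH(\Z).
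\]
When $\tau$ is the type of a building set $\G$, put also
$\cW_A(\tau)=L[\{F:\rt(F)=A\}]$ for $A\in\cC_\G$. The condition
$\rt(F)=A$ just prescribes the maximal elements of $F$, so these spectra
are constructed from $\tau$ alone.

\begin{theorem}\label{main}
Let $\tau$ be a forest type and let $k$ be any field.
\begin{enumerate}
\item The spectrum $\cW(\tau)$ has a finite filtration whose $p$-th
  layer is
  \[
    \bigoplus_{F\in\cN,\ |F|=p}\ \bigwedge_{G\in F}
    \widetilde M\bigl(\PP^{r_F(G)-1}\bigr).
  \]
  The same holds for $\cW_A(\tau)$, with $F$ restricted to have root $A$.
\item Up to equivalence, the base changes of these filtered spectra to
  $k$ do not depend on $\psi$.
\item For every building set $\G$ of type $\tau$ over $k$, there are
  equivalences
  \[
    M(\PP(\G))\simeq\cW(\tau)_k\simeq
    \bigoplus_{A\in\cC_\G}\cW_A(\tau)_k
    \qquad\text{in }\SH(k).
  \]
\end{enumerate}
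\end{theorem}

\begin{proof}
Filter $\cN$ by its skeleta. By (L2), the layers are sums of the spectra
$L[\{F\}]$. The cube $c=(F\subseteq F)$ belongs to $\mathcal Q_{F_0}$
for every $F_0\subseteq F$. By Proposition~\ref{diagram}, the
restriction of $\cX_\psi$ to the subsets of $F$ is thus equivalent, over
$\Z$, to the diagram of the weak realization $\psi^c$. Now
Corollary~\ref{layer} gives (1).

Base change is exact, so it commutes with these finite limits.
Proposition~\ref{diagram} gives (2), and identifies the base change of
$\Psi$ with the diagram $F\mapsto M(\PP(F))$ of $\G$.
Theorem~\ref{descent} and Proposition~\ref{roots} then give (3).
\end{proof}

\begin{corollary}\label{invariance}
Let $\G$ and $\G'$ be building sets over $k$, related by a bijection
that preserves the dimensions of all sums. Then
$M(\PP(\G))\simeq M(\PP(\G'))$. For $k=\R$ or $\C$, the manifolds
$\PP(\G)(k)$ and $\PP(\G')(k)$ are stably homotopy equivalent.
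\end{corollary}

\begin{proof}
Apply Theorem~\ref{main}(3) and then Betti realization.
\end{proof}

\begin{remark}
A matroid with a building set has a forest type even when it is
realizable over no field. Theorem~\ref{main} attaches to it a finite
spectrum over $\Z$ with one cell $T^i$ for each monomial of degree $i$
in the basis of Feichtner and Yuzvinsky \cite{FY}.
\end{remark}

We next derive the formula of Liu and Peng. Let $k$ be perfect. As in
\cite{LP}, the cellular complex $C_*^{\mathrm{cell}}$ is understood as
the strict $\A^1$-resolution of \cite[Definition~2.33]{MS}. It is the
object of the derived category of strictly $\A^1$-invariant sheaves that
corepresents cohomology. It respects cofiber sequences and sends $T^i$
to $\KMW_i[i]$ for $i>0$ \cite[Remark~2.34 and Example~2.36]{MS}. For a
complex $(C,\partial)$ of free abelian groups in positive degrees,
$C\{\eta\}$ denotes the complex with terms $C_i\otimes\KMW_i$ and
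differential $\eta\partial$.

Call a nested set \emph{even} if all its members have even dimension.
Let $N_A$ be the integral complex generated by the even nested sets $F$
with root $A$, placed in homological degree $\dim A-|F|$, whose
differential is the signed sum of all insertions of one node.

\begin{corollary}\label{cellular}
Let $\G$ be a building set over a perfect field $k$ of any
characteristic. For $0\neq A\in\cC_\G$, let $C_A$ be a complex of free
abelian groups that is quasi-isomorphic to $N_A$ and satisfies
\[
  \sum_i\rk(C_A)_i\,x^i=
  \sum_{\rt(F)=A}\ \prod_{G\in F}\bigl(x+x^2+\dots+x^{r_F(G)-1}\bigr).
\]
Then
$C_*^{\mathrm{cell}}(\PP(\G))\simeq\Z\oplus\bigoplus_{A\neq0}C_A\{\eta\}$.
\end{corollary}

The nested-set complex with derived orientation coefficients of
\cite[Section~5]{LP} has both properties by its construction.

\begin{proof}
Let $k_0$ be the prime field of $k$, let $W=W(k_0)$ be its Witt ring,
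and put $E=\cW_A(\tau)_{k_0}$. By Theorem~\ref{main}(1), $E$ is an
iterated extension of spectra $T^i$ with $i>0$, where $T^i$ occurs
$a_i=\rk(C_A)_i$ times. Morel's theorems \cite{MorConn,Morel} give
$[T^i,\Sigma T^j]=0$ for $j\geq i$, and $[T^i,\Sigma T^{i-1}]=W\eta$ for
$i\geq2$. The first equality allows us to attach the cells in order of
increasing $i$. The connecting maps then have the form $\eta D$, for a
complex $P=(W^{a_i},D)$, and
\[
  C_*^{\mathrm{cell}}(E_k)\simeq\bigl((\KMW_i)^{a_i},\eta D\bigr).
\]
It suffices to show that $P\cong C_A\otimes W$. Indeed,
$\mathrm{GW}(k_0)=W\times_{\F_2}\Z$ and
$\mathrm{GL}_n(\Z)\to\mathrm{GL}_n(\F_2)$ is onto, so invertible
matrices over $W$ lift to $\mathrm{GW}(k_0)$, where they act on the
sheaves $(\KMW_i)^{a_i}$.

We first find the homotopy type of $P$. Its dual computes the cohomology
of $E$ with coefficients in the Witt sheaf. The reduced Witt cohomology
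of $\PP^{r-1}$ is zero for odd $r$, and is $W$ in degree $r-1$ for even
$r$ \cite[Corollary~2.51]{MS}. The layer of $F$ therefore contributes
$W$ in degree $\dim A-|F|$ if $F$ is even, and nothing otherwise. So the
dual of $P$ is equivalent to a free complex on the even nested sets with
root $A$. The coefficient of $F'$ in the differential of $F$ is the
connecting map of $L[\{F',F\}]$. By (L2) it vanishes unless
$F'=F\setminus\{G\}$, where $G$ is not maximal in $F$.

In that case the coefficient is a unit, because $L[\{F',F\}]$ has no
Witt cohomology. To see this, write it by (L3) as the total fiber of
$J\mapsto M(\PP(J\cup\{G\}))$, $J\subseteq F'$. If $F$ has a minimal
element other than $G$, Lemma~\ref{blowup} removes it at the cost of a
smash factor built from the $T^i$, and we use induction. Otherwise $F$
is a chain with least element $G$. Each map
$\PP(J\cup\{G\})\to\PP(V_G)$ is then a tower of projective bundles of
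even relative dimensions. By Mayer--Vietoris it is an isomorphism on
Witt cohomology. As $F'\neq\varnothing$, the total fiber has none.

We can now rescale the basis, by induction on $|F|$, so that these units
become the simplicial signs. Indeed, the differential of $F$ is a cycle
on the boundary of the simplex of its nonmaximal nodes, and hence a unit
multiple of the standard one. We obtain a homotopy equivalence
$g:P\to C_A\otimes W$.

The quotient $\bar W$ of $W$ by its nilradical is $\Z$ for $k_0=\Q$ and
$\F_2$ for $k_0$ finite. Over $\bar W$, two bounded finite free
complexes with the same ranks and homology are isomorphic, by Smith
reduction. If $\bar W=\F_2$, the reduction of $g$ is homotopic to an
isomorphism. If $\bar W=\Z$, this holds after composing $g$ with a
suitable homotopy automorphism of $C_A$. Lift the homotopy to $W$. The
modified map is invertible modulo the nilradical in each degree, so it
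is an isomorphism. Theorem~\ref{main}(3) completes the proof.
\end{proof}

\section{Examples}

Proposition~\ref{diagram} allows the limit in Theorem~\ref{descent} to
be computed from a very degenerate weak realization. We use this freedom
for maximal building sets and for the braid arrangement, and then turn
to the limits of combinatorial invariance.

\subsection{Maximal building sets}

Let $\cC$ be the lattice of sums of a finite set of lines in $V^*$, of
rank $d\geq1$, and put $\G=\cC\setminus\{0\}$. This is the maximal
building set of a hyperplane arrangement, and its nested sets are the
chains. Write $[m]=\{1,\dots,m\}$. For $S\subseteq[d-1]$, let $\Delta_S$
be the set of chains in $\cC$ whose set of dimensions is $S$. The flag
$h$-vector is
\[
  \beta(J)=\sum_{S\subseteq J}(-1)^{|J\setminus S|}|\Delta_S|.
\]

\begin{theorem}\label{maximal}
Over any field $k$,
\[
  M(\PP(\G))\simeq
  \bigoplus_{J=\{j_1<\dots<j_p\}\subseteq[d-1]}
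  \bigl(Q_{j_1}\wedge Q_{j_2-j_1}\wedge\dots\wedge Q_{j_p-j_{p-1}}
  \wedge M(B_{d-j_p})\bigr)^{\oplus\beta(J)},
\]
where the term for $J=\varnothing$ is $M(B_d)$.
\end{theorem}

\begin{proof}
The spaces $k^{\dim G}$, with the projections to initial coordinates,
form a weak realization of the type of $\G$. Let $\Psi(S)$ be the
suspension spectrum of the resulting model of a chain with dimensions
$S\cup\{d\}$. Let $\Delta$ be the order complex of the proper part of
$\cC$. By Theorem~\ref{descent}, Proposition~\ref{diagram} and (L1),
$M(\PP(\G))$ is the limit over $\Delta$ of the pullback of $\Psi$.
Equivalently, it is the limit of $\Psi$ weighted by the presheaf of
finite spectra $\bS[\Delta]:S\mapsto\Sigma^\infty(\Delta_S)_+$. Weighted
limits are exact in the weight, so we decompose this presheaf.

The complex $\Delta$ is shellable \cite{Bjorner}. A shelling filters
$\bS[\Delta]$ with quotients $I_J$, where $I_J(S)$ is the sphere
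spectrum $\bS$ for $S\supseteq J$ and is zero otherwise. Counting chains
shows that $I_J$ occurs $\beta(J)$ times. The presheaf $I_{J'}$ is the
right Kan extension of $\bS$ from the single object $J'$. Hence
\[
  [I_J,\Sigma I_{J'}]=[I_J(J'),\Sigma\bS]=0,
\]
and the filtration splits.

The limit weighted by $I_J$ is $L[\{S:S\supseteq J\}]$. By (L3) it is
the total fiber of $J'\mapsto\Psi([d-1]\setminus J')$, $J'\subseteq J$.
Lemma~\ref{blowup}, applied at $j_1$, identifies it with the smash
product of $Q_{j_1}$ and the corresponding total fiber for $d-j_1$ and
$\{j_2-j_1,\dots,j_p-j_1\}$. Iterating gives the formula.
\end{proof}

The Chow groups of $Q_m$ have Poincar\'e polynomial $x(1+x)^{m-2}$, and
$Q_1=0$. Thus Theorem~\ref{maximal} lifts the $\gamma$-expansion of the
Chow polynomial in \cite[Theorem~1.1]{Stump}.

\subsection{The braid arrangement}

We now work over $\Z$. To a finite set $S$ of positive integers attach
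the lattice $G_S=\langle x_a-x_b:a,b\in S\rangle$, and identify $S$ with
$G_S$ when $|S|\geq2$. A family of such sets that is closed under unions
of intersecting members is a building set. A subfamily is nested when
any two of its members are disjoint or comparable. For $n\geq1$ and
$j\geq0$, put
\[
  \G_n^j=\{S\subseteq[n]:|S|\geq2\}\cup\{[n+1],\dots,[n+j]\},
\]
\[
  X_n^j=\PP(\G_n^j),\qquad
  \Theta_n^j=\fib\bigl(M(X_n^{j+1})\to M(X_n^j)\bigr).
\]
Then $X_1^j=B_j$ and $\Theta_1^j=Q_{j+1}$. For $n\geq2$ we have
$X_n^0\cong\Mbar_{0,n+1}$. Indeed, the usual comparison map
\cite{CP,Rains} is defined over $\Z$, both schemes are smooth and
projective, and the map is an isomorphism on each fiber.

The family $\G_{n+1}^j$ is obtained from $\G_n^{j+1}$ by adding the sets
$S\cup\{v\}$, where $v=n+1$ and $\varnothing\neq S\subsetneq[n]$. We
fold these sets into $[n]$ by a linear version of combinatorial shifting.

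\begin{lemma}\label{fold}
The projection $M(X_{n+1}^j)\to M(X_n^{j+1})$ has a section
$\sigma_n^j$. These sections are compatible with the projections that
lower $j$.
\end{lemma}

\begin{proof}
Put $w(S)=\min([n]\setminus S)$. For $1\leq w\leq n$ we define lattices
$f^w(G)$ over $\Z[t]$, for $G\in\G_{n+1}^j$. Put $f^w(G)=G$ for
$G\in\G_n^{j+1}$. For a new set, choose $a\in S$ and put
\[
  f^w(S\cup\{v\})=G_S+\langle y_S-x_a\rangle,\qquad
  y_S=\begin{cases}
    x_{w(S)},&w(S)<w,\\
    (1-t)x_v+tx_w,&w(S)=w,\\
    x_v,&w(S)>w.
  \end{cases}
\]

The map $f^w$ preserves inclusions. The only case to check is that of
two new sets with $S\subseteq S'$. If $w(S)=w(S')$, then $y_S=y_{S'}$.
Otherwise $w(S)<w(S')$ and $w(S)\in S'$. Then either $y_S=x_{w(S)}$, or
$y_{S'}=x_v$ and $y_S$ is an affine combination of $x_v$ and $x_{w(S)}$.
The inclusion follows in each case.

Moreover, $f^w$ sends a nested antichain to a family whose sum is direct
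and is a direct summand. At most one member of the antichain is a new
set $S\cup\{v\}$. The sum of the coefficients of the $x_b$ with $b\in S$
vanishes on $G_S$ and on the other members, and equals $-1$ on
$y_S-x_a$. This proves the claim. The duals of the $f^w(G)$ therefore
form a weak realization over $\Z[t]$.

The fiber of $f^1$ at $t=0$ is the original realization, and the fiber
of $f^w$ at $t=1$ is that of $f^{w+1}$ at $t=0$. The fiber $f$ of $f^n$
at $t=1$ is the retraction
\[
  f:\G_{n+1}^j\longrightarrow\G_n^{j+1},\qquad
  f(S\cup\{v\})=S\cup\{w(S)\}.
\]
Write $\PP(F,f)$ for its incidence models. By Lemma~\ref{tower}, the
fiber inclusions of these families give a natural equivalence
$M(\PP(F,f))\simeq M(\PP(F))$ on $\cN(\G_{n+1}^j)$. It is the identity
on $\cN(\G_n^{j+1})$, where the families are constant.

The formula $\ell_G:=\ell_{f(G)}$ defines compatible morphisms
$X_n^{j+1}\to\PP(F,f)$. By Theorem~\ref{descent} they give
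\[
  \sigma_n^j:M(X_n^{j+1})\longrightarrow\lim_FM(\PP(F,f))
  \simeq M(X_{n+1}^j).
\]
Restricting the limit to $\cN(\G_n^{j+1})$ shows that $\sigma_n^j$ is a
section. Lowering $j$ restricts the whole construction to a subcomplex.
\end{proof}

The resulting recursion is similar to the one Keel found for Chow groups
\cite{Keel}.

\begin{proposition}\label{recursion}
For $n\geq1$ and $j\geq0$ there are equivalences in $\SH(\Z)$
\begin{align}
  M(X_{n+1}^j)&\simeq M(X_n^{j+1})\oplus\bigoplus_{m=1}^{n-1}
  \bigl(\Theta_m^0\wedge M(X_{n-m+1}^j)\bigr)^{\oplus\binom nm},
  \label{recM}\\
  \Theta_{n+1}^j&\simeq\Theta_n^{j+1}\oplus\bigoplus_{m=1}^{n-1}
  \bigl(\Theta_m^0\wedge\Theta_{n-m+1}^j\bigr)^{\oplus\binom nm}.
  \label{recT}
\end{align}
\end{proposition}

\begin{proof}
List the new sets $G_1,\dots,G_e$ in order of nonincreasing size. Let
$K_i\subseteq\cN(\G_{n+1}^j)$ be the induced subcomplex on
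$\G_n^{j+1}\cup\{G_1,\dots,G_i\}$. Theorem~\ref{descent} gives a tower
\[
  M(X_{n+1}^j)=L(K_e)\longrightarrow\cdots\longrightarrow
  L(K_0)=M(X_n^{j+1}).
\]
Let $\Phi_i$ be the fiber of $L(K_i)\to L(K_{i-1})$. We identify
$\Phi_i$ and lift the map $\Phi_i\to L(K_i)$ to $L(K_e)$.

Write $G=G_i=S\cup\{v\}$, $m=|S|$ and $Y=X_{n-m+1}^j$. For
$H\in\G_{n+1}^j$ not contained in $G$, let $\bar H\in\G_{n-m+1}^j$ be
its image when $G$ is collapsed to a point. Pullback of functions embeds
$V_{\bar H}$ in $V_H$. The boundary map
\[
  \delta:X_{m+1}^0\times Y\longrightarrow X_{n+1}^j
\]
takes $\ell_H$ from the first factor if $H\subseteq G$, and puts
$\ell_H=\ell_{\bar H}$ otherwise. The vertices of $K_i$ properly
contained in $G$ are subsets of $S$. Hence $\delta$ induces the left
square in the diagram
\[
\begin{tikzcd}
  M(X_m^1\times Y)\arrow[r]\arrow[d]&L(K_i)\arrow[r]\arrow[d]&
  L(\operatorname{star}G)\arrow[d]\\
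  M(X_m^0\times Y)\arrow[r]&L(K_{i-1})\arrow[r]&
  L(\operatorname{link}G),
\end{tikzcd}
\]
where the star and link are taken in $K_i$. The right square is
cartesian by (L2). All members of $\G_{n+1}^j$ that contain $G$ or are
disjoint from it are vertices of $K_i$. The link is therefore the join
of $\cN(\G_m^0)$ and $\cN(\G_{n-m+1}^j)$. By Theorem~\ref{descent} and
(L1), the outer rectangle is the limit over this link of the squares of
Lemma~\ref{blowup}. So the left square is cartesian, and
$\Phi_i\simeq\Theta_m^0\wedge M(Y)$. The required lift is
\[
  \Theta_m^0\wedge M(Y)\longrightarrow M(X_m^1)\wedge M(Y)
  \xrightarrow{\sigma_m^0\wedge1}M(X_{m+1}^0\times Y)
  \xrightarrow{\ \delta\ }M(X_{n+1}^j).
\]

These lifts and $\sigma_n^j$ give maps
$L(K_0)\oplus\Phi_1\oplus\dots\oplus\Phi_i\to L(K_i)$, which are
equivalences by induction on $i$. This proves \eqref{recM}. The maps
$\delta$ and $\sigma_n^j$ commute with lowering $j$, so taking fibers of
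the projection from $j+1$ to $j$ gives \eqref{recT}.
\end{proof}

Define polynomials $c_n\in\Z[q_2,q_3,\dots]$, a power series $u(z)$, and
polynomials $P_n$ by
\begin{equation}\label{series}
\begin{gathered}
  \sum_{n\geq0}c_ny^n=\Bigl(1+\sum_{m\geq2}q_my^m\Bigr)^{-1},\qquad
  z=\sum_{n\geq0}c_n\frac{u^{n+1}}{(n+1)!},\\
  e^{u(z)}=\sum_{n\geq0}P_n\frac{z^n}{n!}.
\end{gathered}
\end{equation}

\begin{theorem}\label{moduli}
The polynomial $P_n$ has nonnegative integer coefficients, and for
$n\geq2$
\[
  M(\Mbar_{0,n+1})\simeq P_n(Q_2,Q_3,\dots)\qquad\text{in }\SH(\Z),
\]
where sums and products are read as direct sums and smash products.
\end{theorem}

\begin{proof}
Starting from $\Theta_1^j=Q_{j+1}$, the recursion \eqref{recT} expresses
each $\Theta_n^j$ as a polynomial in the $Q_m$ with nonnegative integer
coefficients. The projection $X_n^1\to X_n^0$ has a section, so
$M(X_n^1)\simeq M(X_n^0)\oplus\Theta_n^0$. Then \eqref{recM} with $j=0$
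gives such an expression for $M(X_n^0)$.

Let $\theta_j(z)$ and $E(z)$ be the exponential generating series in $n$
of these polynomials, with constant terms $0$ and $1$. Put $q_1=0$. The
recursions read
\[
  (1-\theta_0)(\theta_j'-q_{j+1})=\theta_{j+1},\qquad
  (1-\theta_0)E'=E.
\]
Define $u(z)$ by $u(0)=0$ and $du/dz=(1-\theta_0)^{-1}$. Then $E=e^u$.
With $g=dz/du=1-\theta_0$, the first equation becomes
$d\theta_j/du=\theta_{j+1}+q_{j+1}g$. Differentiating repeatedly with
respect to $u$ gives
\[
  g^{(n)}(0)=-\sum_{m=1}^nq_m\,g^{(n-m)}(0)\qquad(n\geq1).
\]
Since $g(0)=1$, we get $g^{(n)}(0)=c_n$. Thus $u$ is the series in
\eqref{series}.
\end{proof}

\begin{example}
The polynomials for $\Mbar_{0,5}$, $\Mbar_{0,6}$ and $\Mbar_{0,7}$ are
\begin{align*}
  P_4&=1+4q_2+q_3,\\
  P_5&=1+10q_2+5q_3+q_4+9q_2^2,\\
  P_6&=1+20q_2+15q_3+6q_4+q_5+64q_2^2+33q_2q_3.
\end{align*}
Substituting $q_m=x(1+x)^{m-2}$ in $P_6$ gives
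$1+42x+127x^2+42x^3+x^4$, the even Betti numbers of $\Mbar_{0,7}(\C)$.
Substituting $q_2=x$ and $q_m=0$ for $m>2$ gives $(1+4x)(1+16x)$, the
rational Poincar\'e polynomial of $\Mbar_{0,7}(\R)$ found in \cite{EHKR}.
\end{example}

\subsection{Unstable types and line-bundle twists}

We close with an elementary example showing why Theorem~\ref{main} is
stated stably and without twists.

\begin{example}\label{skew}
Let $\lambda_1,\dots,\lambda_4\subset\PP^3_\R$ be the lines given by the
graphs of the matrices $a_i=\operatorname{diag}(i,\pi(i))$, where $\pi$
is a permutation of $[4]$. They are pairwise disjoint. Their blow-up
$X_\pi$ is a wonderful model whose type does not depend on $\pi$. The
linking number of $\lambda_i$ and $\lambda_j$ in $\PP^3(\R)$ is
$\frac12\operatorname{sign}\det(a_i-a_j)$.

Let $h$ be the hyperplane class and $E_i$ the exceptional divisors. The
sign local systems $\mathcal L$ of $\Q$-vector spaces on $X_\pi(\R)$
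correspond to the classes $\epsilon h+\sum_{i\in I}E_i$ modulo $2$. Each
$E_i(\R)$ is a torus, doubly covered by the torus bounding its tubular
neighborhood, and a nontrivial sign system on a torus is acyclic.
Excision therefore shows that $\mathcal L$ is acyclic if $\epsilon=1$,
and that for $\epsilon=0$
\[
  H_*(X_\pi(\R);\mathcal L)\cong
  H_*\Bigl(\PP^3(\R)\setminus\bigcup_{j\notin I}\lambda_j,\
  \bigcup_{i\in I}\lambda_i;\ \Q\Bigr).
\]
The total dimension is a function of $|I|$ minus twice the rank of the
linking matrix between $I$ and its complement.

For $\pi=\mathrm{id}$, every such nonempty matrix has rank one. For
$\pi=(2\,3)$, they all have rank at least one, and the matrix for
$I=\{1,2\}$ has rank two. Summing over all $\mathcal L$ shows that the
two real loci are not homotopy equivalent, so the two models are not
$\A^1$-equivalent. The case $I=\{1,2\}$ also shows that the Thom spectra
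of $\mathcal O(E_1+E_2)$ are inequivalent.
\end{example}

\begin{remark}
We do not know whether the equivalences of Corollary~\ref{invariance}
and Theorem~\ref{moduli} exist after a single simplicial suspension.
\end{remark}

\end{document}
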